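# Bounded ratios of minors of totally positive matrices need not be bounded by one

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture going back to Fallat, Gekhtman and Johnson (2003) and Boocher and Froehle (2008) says that a ratio of products of minors which is bounded on totally positive matrices is bounded by 1, and is even subtraction-free. We disprove both statements with an explicit ratio for 56×56 matrices. They also fail for principal minors, where a bounded ratio with $d$ factors can reach $\exp(cd\sqrt n)$. We deduce that the multiplicative determinantal inequalities for $n\times n$ totally positive matrices are not finitely generated when $n\ge56$. We also show that deciding boundedness is coNP-complete. The proofs start from the Speyer–Williams tropicalization of the positive Grassmannian.

## 1. Introduction

A real matrix is *totally positive* (TP) if all its minors are positive, and *totally nonnegative* (TN) if they are all nonnegative. Write $A[I,J]$ for a submatrix, and put $A[I]=A[I,I]$. Fallat and Johnson [FJ] asked which ratios

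$$R(A)=\frac{\det A[I_1,I_1']\cdots\det A[I_d,I_d']}{\det A[J_1,J_1']\cdots\det A[J_e,J_e']}$$

are bounded on the $n\times n$ TP matrices. We call these ratios *bounded*, and $\sup R$ denotes the supremum over TP matrices.

Minors are polynomials in the weights of a planar network. A ratio is *subtraction-free* if its denominator minus its numerator has nonnegative coefficients in these weights.

**Conjecture 1.** Every bounded ratio is bounded by 1.

**Conjecture 2.** Every bounded ratio is subtraction-free.

Conjecture 2 implies Conjecture 1. They go back to [FGJ], which treats principal minors, and to [BF]. Both are stated as open in [GGS].

### Previous results

Bounded ratios of two minors by two minors were characterized by Fallat, Gekhtman and Johnson [FGJ] in the principal case, and by Skandera [Sk] in general. Boocher and Froehle [BF] factored these ratios into "primitive" ratios, and proved both conjectures for $n=3$.

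Soskin and Gekhtman [SG] proved that the exponent vectors of bounded ratios form a polyhedral cone. They disproved the stronger conjecture that every bounded ratio is a product of primitive ones, but all their examples are subtraction-free.

Gekhtman, Greenberg and Soskin [GGS] proved both conjectures for Plücker coordinates on $\mathrm{Gr}(2,n)$ and on $\mathrm{Gr}(3,n)$ with $n\le8$. They proved Conjecture 1 for $\mathrm{Gr}(4,8)$, that is, for $4\times4$ matrices. They also proved its analogue for full rank cluster algebras of finite type.

For positive *definite* matrices the analogue of Conjecture 1 fails at $n=4$ [HJ]; see [Se] for the sharp constant. That is a different class of matrices, and the example does not settle the TP case.

### New results

**Theorem A.** Conjectures 1 and 2 are false for every $n\ge56$. There is an explicit ratio $R$ with
$$2^{1980144}\le\sup R\le2^{270415600}.$$

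The conjectures cannot be repaired by restricting to principal minors, or by allowing a constant factor for each minor.

**Theorem B.** There is an absolute constant $c>0$ such that, for all sufficiently large $n$, there are $d\ge1$ and a bounded ratio $R$ of $d$ principal minors by $d$ principal minors with
$$\sup R\ge\exp(cd\sqrt n).$$

The next result contrasts with the polyhedrality theorem of [SG].

**Theorem C.** Let $n\ge56$. The cone of real vectors $(a_{I,J})$ such that $\prod\det A[I,J]^{a_{I,J}}\le1$ for all $n\times n$ TP matrices is not polyhedral. No finite list of valid inequalities $R\le1$ generates all the others by products and positive powers.

**Theorem D.** Given $n$ in unary and the lists of minors in the numerator and denominator of $R$, deciding whether $R$ is bounded is coNP-complete.

### Method

Speyer and Williams [SW] tropicalized a subtraction-free parametrization of the positive Grassmannian. Their construction shows that the vector of logarithms of the minors stays within bounded distance of a fan of small dimension. Boundedness of a ratio depends only on the convex hull of this fan (compare [SG], and [BK] for general semialgebraic sets). Conjecture 1 amounts to saying that the logarithms of the minors lie in that convex hull.

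The fan itself is far from convex, and a small matrix typically lies at a positive distance from it. We join $m$ small matrices in a ring. This lets us test a linear relation among all $m$ blocks at a cost independent of $m$. Averaging such tests with random signs, as in Khintchine's inequality, detects a total distance of order $m$ at a cost of smaller order.

## 2. Preliminaries

For a $k\times n$ matrix $M$, let $\Delta_I(M)$ be the maximal minor on the column set $I$. Call $M$ *positive* if all $\Delta_I(M)>0$. Call it *nonnegative* if it has rank $k$ and all $\Delta_I(M)\ge0$. We use the following standard facts; see [Pi, Po] for the first three.

**(F1)** Let $A$ be a $k\times l$ matrix and put $\tilde A_{ij}=(-1)^{k-i}A_{k+1-i,j}$. Then
$$\det A[I,J]=\Delta_{K(I,J)}(\mathrm{Id}_k\mid\tilde A),\qquad K(I,J)=\{k+1-i:i\notin I\}\cup\{k+j:j\in J\}.$$
This identifies TP $k\times l$ matrices with row spaces of positive $k\times(k+l)$ matrices. Ratios of minors correspond to Laurent monomials of degree zero in the $\Delta_K$.

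**(F2)** TP matrices are dense in TN matrices (Whitney). In particular, there are TP matrices $T$ arbitrarily close to the identity. By Cauchy–Binet, every nonnegative $M$ is then a limit of positive matrices $MT$. Also, padding with zeros shows that $\sup R$ does not change when $R$ is regarded as a ratio for larger matrices.

**(F3)** If $|S|=k-2$ and $a<b<c<d$ lie outside $S$, then
$$\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc}.$$

**(F4)** [SW, §§3–4, building on Postnikov] The $n\times n$ TP matrices are parametrized by $n^2$ positive region weights of an acyclic grid network with $2n^2$ edges. Each minor is a sum of monomials, one for each family of vertex-disjoint paths with prescribed endpoints. A path contributes the product of the weights of the regions below it.

Let $w\in\mathbb R^{n^2}$ be the vector of logarithms of the weights. Replacing the sum in (F4) by its largest term gives a function $p_{I,J}(w)$, a maximum of integer linear forms. It is the Speyer–Williams tropical minor, written with max in place of min. There are at most $4^{n^2}$ path families, so
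$$0\le\log\det A[I,J]-p_{I,J}(w)\le n^2\log4.\tag{1}$$

Order the $k$-subsets of $[n]$ by comparing their increasing lists componentwise. This gives the distributive lattice of Young diagrams in a rectangle. A function $f$ on a lattice is *supermodular* if $f(x\vee y)+f(x\wedge y)\ge f(x)+f(y)$. The next lemma is known [FGJ, Sk].

**Lemma 1.** If $M$ is positive and $A$ is square and TP, then $I\mapsto\log\Delta_I(M)$ and $I\mapsto\log\det A[I]$ are supermodular on $k$-subsets.

*Proof.* Two different covers of $I$ arise from moves $i\to i+1$ and $j\to j+1$ with $i+1<j$. For these two covers, the inequality follows from (F3) with $(a,b,c,d)=(i,i+1,j,j+1)$. For general $x,y$, add the boxes of $x\setminus y$ and of $y\setminus x$ to $x\wedge y$ one at a time, and sum the resulting grid of inequalities.

For principal minors use (F1). The map $I\mapsto K(I,I)$ preserves meets and joins, because complementation and reflection both reverse the order. ∎

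**Lemma 2.** If $M$ is a nonnegative $k\times n$ matrix, there are $n\times n$ TP matrices $A_s$ with $\det A_s[I]\to\Delta_I(M)^2$ for every $k$-subset $I$.

*Proof.* By (F2) and rescaling, we may assume that $M$ is positive and has the form $(\mathrm{Id}_k\mid *)$. Let row $i$ of $M_1$ be $(-1)^{i-1}$ times row $k+1-i$ of $M$. The minor of $M_1$ on its first $i$ rows and the columns $J$ equals $\Delta_{[k-i]\cup J}(M)$ if $J\cap[k-i]=\emptyset$, and is zero otherwise.

Take $T$ TP and close to the identity. For each $i$, all $i\times i$ minors on the first $i$ rows of $M_1T$ are positive. Let $L$ be a TP $k\times k$ matrix. By Cauchy–Binet,
$$B=L\,\mathrm{diag}(1,\delta,\dots,\delta^{k-1})\,M_1T$$
is TP for small $\delta>0$. After rescaling $B$, its maximal minors equal those of $M_1T$, which are close to those of $M$. Finally, $B^{\mathsf T}B$ is TN and $\det(B^{\mathsf T}B)[I]=\Delta_I(B)^2$. Apply (F2). ∎

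## 3. A device for testing linear relations

Fix integers $1\le r<q$ and $m,\ell\ge1$. Put $k=rm+1$ and $n=qm+\ell+2$. Divide $[n]$ into $m$ consecutive *blocks* of size $q$, followed by *control* indices labelled $0<1<\dots<\ell<\infty$.

Let $X$ be an interval in the lattice of $r$-subsets of $[q]$. Write $\bot$ and $\top$ for the least and greatest elements of $X$, and also for those of $X^m$. For $x\in X^m$ and a control $c$, let $I(x,c)$ be the $k$-set consisting of $x_j$ in block $j$ for each $j$, together with $c$. Write $x^{j\to u}$ for $x$ with $x_j$ replaced by $u$.

We consider functions of two types:

- *Plücker type:* $F(x,c)=\log\Delta_{I(x,c)}(M)$, with $M$ positive.
- *Principal type:* $F(x,c)=\frac12\log\det A[I(x,c)]$, with $A$ TP.

Both are supermodular in $(x,c)$ by Lemma 1. For $1\le c\le\ell$ define the following linear forms in $F$:

$$\begin{aligned}
h(x)&=F(x,\infty)-F(x,0),\qquad h_j(u)=h(\bot^{j\to u})-h(\bot),\\
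P_c(x)&=[F(x,c)-F(x,0)]-[F(\bot,c)-F(\bot,0)],\\
Q_c(x)&=[F(\top,\infty)-F(\top,c)]-[F(x,\infty)-F(x,c)],\\
W_c(x)&=P_c(x)+Q_c(x),\qquad \beta_c=Q_c(\bot).
\end{aligned}$$

For $c\in\{0,\infty\}$ put
$$D_c(x)=F(x,c)-F(\bot,c)-\sum_j\big[F(\bot^{j\to x_j},c)-F(\bot,c)\big],$$
and let $D=D_0(\top)+D_\infty(\top)$. All these forms vanish on constant functions $F$.

**Lemma 3.** If $F$ is supermodular, then $h$ is increasing, $D\ge0$, and
$$|h(x)-h(\bot)-\beta_c|\le W_c(x),\tag{2}$$
$$\Big|\sum_jh_j(x_j)-\beta_c\Big|\le W_c(x)+D.\tag{3}$$

*Proof.* For $c<c'$, the difference $F(x,c')-F(x,c)$ is increasing in $x$. Hence $h$ is increasing and $P_c,Q_c\ge0$. Since $P_c(x)-Q_c(x)=h(x)-h(\bot)-\beta_c$, we get (2).

Raising $x_j$ increases $F(x,c)$ at least as much as it increases $F(\bot^{j\to x_j},c)$. So $D_c$ is increasing, and $0\le D_c(x)\le D_c(\top)$. Now (3) follows from (2) and the identity
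$$h(x)-h(\bot)-\sum_jh_j(x_j)=D_\infty(x)-D_0(x).\qquad∎$$

Next we construct points where these inequalities lose at most $\log4$. Let $B_1,\dots,B_m$ be TN matrices of size $(r+1)\times q$. For $u\in X$, let $\alpha_j(u)$ be the minor of $B_j$ on the first $r$ rows and the columns $u$. Let $\omega_j(u)$ be the corresponding minor on the last $r$ rows. Assume all these minors are positive, and put
$$\sigma_j(u)=\log\frac{\omega_j(u)}{\alpha_j(u)},\qquad t(x)=\sum_j\sigma_j(x_j).$$
Choose real *thresholds* $\tau_1>\dots>\tau_\ell$. The *model* with these blocks and thresholds is the function
$$F^*(x,0)=\sum_j\log\alpha_j(x_j),\qquad F^*(x,\infty)=\sum_j\log\omega_j(x_j),$$
$$F^*(x,c)=F^*(x,0)+\log\big(1+e^{t(x)-\tau_c}\big)\qquad(1\le c\le\ell).$$

**Lemma 4.** The model is a limit of functions of Plücker type, and also of functions of principal type. It satisfies
$$h=t,\qquad D=0,\qquad W_c(x)\le|t(x)-\tau_c|+\log4.$$

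*Proof.* Index the rows by $0,\dots,rm$. Form a matrix $S$ by placing $B_j$ in the columns of block $j$ and the rows $r(j-1),\dots,rj$, with zeros elsewhere.

We have $S=N\,\mathrm{diag}(B_1,\dots,B_m)$, where each column of $N$ is a standard basis vector whose index weakly increases with the column. Every square submatrix of $N$ is singular or the identity. So both factors are TN, and $S$ is TN.

Append to $S$ the control columns, in their order,
$$v_0=e_{rm},\qquad v_c=v_0+e^{-\tau_c}v_\infty,\qquad v_\infty=(-1)^{rm}e_0,$$
and call the result $M$. For column sets $U$ of the appropriate sizes, the determinants
$$\det(S_U,v_0),\qquad\det(S_U,v_\infty),\qquad\det(S_U,v_0,v_\infty)$$
are the minors of $S_U$ obtained by deleting the last row, the first row, and both rows. For $c<c'$, the product $v_c\wedge v_{c'}$ is a positive multiple of $v_0\wedge v_\infty$. Any three control columns are dependent. Hence all maximal minors of $M$ are nonnegative.

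On the columns selected by $x$, deleting the last or the first row of $S$ leaves a block triangular matrix. Its determinant is $\prod\alpha_j(x_j)$ or $\prod\omega_j(x_j)$, respectively. Thus $F^*(x,c)=\log\Delta_{I(x,c)}(M)$. The limit statements follow from (F2) and Lemma 2.

The identities $h=t$ and $D=0$ are immediate. With $s=t(x)-\tau_c$ we have $P_c(x)\le\log(1+e^s)$ and $Q_c(x)\le\log(1+e^{-s})$. The sum is at most $|s|+\log4$. ∎

## 4. The explicit counterexample

Take $r=2$, $q=4$, $\ell=1$ and $X=\{12,13,14,23,24\}$, so that $\bot=12$ and $\top=24$. Write $W,\beta,\tau$ for $W_1,\beta_1,\tau_1$. Define
$$a_j=h_j(13),\qquad b_j=h_j(13)+h_j(24)-h_j(14)-h_j(23).$$

The following lemma is the nonlinear input. Its tropical form is the nonconvex condition $\min(a_j,b_j)\le0$ on the Speyer–Williams fan of $\mathrm{Gr}(3,6)$.

**Lemma 5.** If $F$ is of Plücker type, then $\min(a_j,b_j)\le\log2$.

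*Proof.* Label the indices of block $j$ by $1,2,3,4$, and the controls $0,\infty$ by $5,6$. Let $[abc]$ be the maximal minor that uses $a,b,c$ and the first two indices of every other block. Then
$$e^{-a_j}=\frac{[126][135]}{[125][136]},\qquad e^{-b_j}=\frac{[146][236]}{[136][246]}\cdot\frac{[135][245]}{[145][235]}.$$
By (F3), the last fraction is at least 1, and
$$1-e^{-b_j}\le1-\frac{[146][236]}{[136][246]}=\frac{[126][346]}{[136][246]}.$$
Again by (F3),
$$[135][256]\ge[125][356],\qquad[246][356]\ge[256][346].$$
Multiplying gives $[346]/[246]\le[135]/[125]$. Hence $1-e^{-b_j}\le e^{-a_j}$, so one of $e^{-a_j}$ and $e^{-b_j}$ is at least $1/2$. ∎

For $p>0$ and $1\le y\le z$, let
$$B(p,y,z)=\begin{pmatrix}p+1&1&0&0\\1&1&1&1\\0&p&p+y&p+z\end{pmatrix}.$$
Its $2\times2$ minors are nonnegative, because the first row decreases and the last row increases. Its $3\times3$ minors are $p(y-1)$, $p(z-1)$, $(p+1)(z-y)$ and $z-y$. So it is TN. The minors $\alpha,\omega$ are positive on $X$, and
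$$\big(e^{\sigma(12)},e^{\sigma(13)},e^{\sigma(14)},e^{\sigma(23)},e^{\sigma(24)}\big)=\Big(1,\ \frac{p+y}{p+1},\ \frac{p+z}{p+1},\ y,\ z\Big).\tag{4}$$

### Proof of Theorem A

Take $m=27$, so that $M$ has size $55\times111$.

For $\varepsilon\in\{\pm1\}^{26}$ put $\varepsilon_{27}=\varepsilon_1\cdots\varepsilon_{26}$. The set $\{j\le27:\varepsilon_j=-1\}$ has even size. Split it into its first half and its second half. Define $x_\varepsilon^+,x_\varepsilon^-\in X^{27}$ by the following table.

| position $j$ | $(x_\varepsilon^+)_j$ | $(x_\varepsilon^-)_j$ |
|---|---|---|
| $\varepsilon_j=1$ | 14 | 23 |
| $\varepsilon_j=-1$, first half | 12 | 24 |
| $\varepsilon_j=-1$, second half | 24 | 12 |

Put $\kappa=\binom{25}{12}=5200300$. For $F$ of Plücker type define
$$\boxed{\ \log R=\kappa\sum_{j=1}^{26}(a_j+b_j)-\sum_{\varepsilon\in\{\pm1\}^{26}}\big[W(x_\varepsilon^+)+W(x_\varepsilon^-)\big]-2^{27}D.\ }$$
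This $R$ is a Laurent monomial of degree zero in the $\Delta_I(M)$. By (F1) it is a ratio of products of minors of a $55\times56$ matrix.

*Upper bound.* Put $\gamma_j=a_j-b_j=h_j(14)+h_j(23)-h_j(24)$. Lemma 5 gives
$$a_j+b_j\le2\log2+|\gamma_j|.\tag{5}$$
Let
$$G(\varepsilon)=\sum_{j=1}^{27}\big[h_j((x_\varepsilon^+)_j)+h_j((x_\varepsilon^-)_j)\big]-2\beta.$$
The $j$th summand is $h_j(14)+h_j(23)$ if $\varepsilon_j=1$, and $h_j(24)$ otherwise. Thus
$$G(\varepsilon)=G_0+\frac12\sum_{j=1}^{27}\varepsilon_j\gamma_j,$$
with $G_0$ independent of $\varepsilon$.

Choose $s_j=\pm1$ with $s_j\gamma_j=|\gamma_j|$. Let $\varphi(\varepsilon)=\operatorname{sgn}\sum_{j\le26}s_j\varepsilon_j$, where $\operatorname{sgn}0=0$. Under $\varepsilon\mapsto-\varepsilon$, the function $\varphi$ is odd and $\varepsilon_{27}$ is even. Hence
$$\sum_\varepsilon\varphi=\sum_\varepsilon\varphi\,\varepsilon_{27}=0.$$
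For $j\le26$ we have $\sum_\varepsilon\varphi\,\varepsilon_j=2\kappa s_j$. Indeed, the two values of $\varepsilon_j$ together contribute $s_j$ when the other 25 terms $s_i\varepsilon_i$ sum to $\pm1$, and they contribute zero otherwise.

Using (3), we obtain
$$\kappa\sum_{j\le26}|\gamma_j|=\sum_\varepsilon\varphi\,G\le\sum_\varepsilon|G|\le\sum_\varepsilon\big[W(x_\varepsilon^+)+W(x_\varepsilon^-)\big]+2^{27}D.$$
Together with (5), this gives $\log R\le52\kappa\log2=270415600\log2$.

*Lower bound.* Take the model with every block equal to $B(N,N,N^2)$, where $N\ge1$, and with $\tau=27\log N$. The values in (4) are
$$\big(1,\ 2N/(N+1),\ N,\ N,\ N^2\big).$$
Hence $a_j=b_j=\log\frac{2N}{N+1}$, and $t(x_\varepsilon^\pm)=\tau$ for every $\varepsilon$. By Lemma 4, $D=0$, each $W(x_\varepsilon^\pm)$ is at most $2\log2$, and
$$\log\sup R\ge52\kappa\log\frac{2N}{N+1}-2^{28}\log2.$$
As $N\to\infty$, the right side tends to
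$$(270415600-268435456)\log2=1980144\log2.$$
By (F2), the same ratio works for $n\times n$ matrices whenever $n\ge56$. ∎

## 5. Principal minors and the growth of the constant

The proof of Theorem B needs two changes. A dimension count for the Speyer–Williams fan replaces Lemma 5. Also, the form $D$ has about $m$ terms, so we replace it by an averaged form whose coefficients have bounded total size.

Take $r=5$ and $q=10$, and let $X$ consist of all 252 five-element subsets of $[10]$. Let
$$V=\{f:X\to\mathbb R\mid f(\bot)=0\},$$
with the maximum norm $\|\cdot\|$. Then $\dim V=251$.

Fix algebraically independent reals $0<z_1<\dots<z_{10}$. The generalized Vandermonde matrix $(z_i^e)$, with rows $e=0,1,2,3,4,6$, is TP. For this block,
$$\frac{\omega(u)}{\alpha(u)}=\Big(\prod_{i\in u}z_i\Big)\Big(\sum_{i\in u}z_i\Big).$$
Rescale its last row so that $\sigma=\log(\omega/\alpha)$ vanishes at $\bot$, and use this matrix for all $m$ blocks.

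Then $\sigma\in V$ and $\sigma(\top)>0$. The linear forms $\sum_{i\in u}z_i$ are distinct irreducible polynomials. By unique factorization, the 251 numbers $\sigma(u)$ with $u\ne\bot$ are linearly independent over $\mathbb Q$.

In this section, $C,C_0,C_1,\delta$ and implied constants depend only on this fixed $\sigma$. The value of $C$ may change from line to line, and $m$ is sufficiently large.

### 5.1 The tropical obstruction

Define $\partial_jh(x)\in V$ by
$$\partial_jh(x)(u)=h(x^{j\to u})-h(x^{j\to\bot}).$$
It does not depend on $x_j$.

**Lemma 6.** There are constants $\delta>0$ and $C_0$ such that, for all $F$ of principal type, all $j$ and $x$, and all $\lambda\in\mathbb R$,
$$\delta|\lambda|\le\|\partial_jh(x)-\lambda\sigma\|+C_0.$$

*Proof.* Fix $c\in\{0,\infty\}$, and let $K$ be the part of $I(x,c)$ outside block $j$. For $a,b$ in block $j$ put $A'_{ab}=\det A[K\cup a,K\cup b]$. Sylvester's identity gives
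$$\det A'[U,U']=(\det A[K])^{|U|-1}\det A[K\cup U,K\cup U'].$$
So $A'$ is a TP $10\times10$ matrix, and
$$F(x^{j\to u},c)-F(x^{j\to\bot},c)=\tfrac12\big(\log\det A'[u]-\log\det A'[\bot]\big).$$
By (1), this element of $V$ is within a constant distance of the image of a fixed piecewise linear map $\mathbb R^{100}\to V$. The map has finitely many linear pieces, all with rational coefficients.

Subtract the case $c=0$ from the case $c=\infty$. It follows that $\partial_jh(x)$ is within a constant $C_0$ of a fixed finite union $Z$ of rational subspaces, each of dimension at most $200<251$.

The vector $\sigma$ lies in no proper rational subspace. Hence $\delta=\operatorname{dist}(\sigma,Z)>0$. Since $\operatorname{dist}(\lambda\sigma,Z)=\delta|\lambda|$, the triangle inequality finishes the proof. ∎

### 5.2 A rigidity lemma

Recall that $t(x)=\sum_j\sigma(x_j)$, and put
$$J(x)=\lfloor m^{-1/4}t(x)\rfloor.$$

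We use the Berry–Esseen theorem in the plane [Be]. Let $\xi_1,\dots,\xi_m$ be i.i.d. centred vectors in $\mathbb R^2$ with identity covariance. Then the probability that $m^{-1/2}\sum\xi_j$ lies in a given convex set differs from the standard Gaussian measure of that set by $O(m^{-1/2}\,\mathbb E|\xi_1|^3)$.

**Lemma 7.** Let $\mu$ be a probability measure on $X$ with all masses at least $1/504$, and let $x$ have law $\mu^m$. For any $f_1,\dots,f_m\in V$ and any $\psi:\mathbb Z\to\mathbb R$, there is $\lambda\in\mathbb R$ with
$$\Big(\sum_j\|f_j-\lambda\sigma\|^2\Big)^{1/2}\le C\Big(\mathbb E\Big|\sum_jf_j(x_j)-\psi(J)\Big|+m^{1/4}|\lambda|\Big).$$

*Proof.* The lower bound on the masses has two consequences, both uniform in $\mu$. On $V$, the standard deviation under $\mu$ is comparable to $\|\cdot\|$. Also, every function $g$ on $X$ satisfies $\max g^2\le504\,\mathbb E_\mu g^2$.

Let $g_j$ be $f_j-\lambda\sigma$ minus its mean, and let $\bar g=\frac1m\sum g_j$. Choose $\lambda$ so that $\bar g$ is uncorrelated with $\sigma$. Put
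$$K=\sum_jg_j(x_j),\qquad\bar K=\sum_j\bar g(x_j).$$
Write $\|\cdot\|_p$ for $L^p$ norms. By independence and convexity, $\|\bar K\|_2\le\|K\|_2$. Since $J$ is symmetric in the coordinates, $\mathbb E[K\mid J]=\mathbb E[\bar K\mid J]$.

We claim that
$$\big\|\bar K-\mathbb E[\bar K\mid J]\big\|_1\ge\tfrac15\|\bar K\|_2.\tag{6}$$
We may assume $\bar g\ne0$. Let $U$ and $T$ be $\bar K$ and $t$, standardized to have mean 0 and variance 1. The Berry–Esseen theorem applies to $(U,T)$, with error $O(m^{-1/2})$.

Each event $J=i$ says that $T$ lies in an interval $T_i$ of length comparable to $m^{-1/4}$. Let $\gamma$ be the standard Gaussian measure on $\mathbb R$, and let $p_0=\gamma([1,\infty))=0.158\ldots$. For any real $a$,
$$\begin{aligned}
\mathbb E\big[|U-a|\,\mathbf 1_{J=i}\big]&\ge2\min\{\mathbb P(U\ge1,J=i),\ \mathbb P(U\le-1,J=i)\}\\
&\ge2p_0\gamma(T_i)-O(m^{-1/2}).
\end{aligned}$$
Take $a=\mathbb E[U\mid J=i]$ (any $a$ if the event is null), and sum over the $O(m^{1/4})$ intervals that meet $[-1,1]$. The total is at least $2p_0(1-2p_0)-O(m^{-1/4})$. Since $2p_0(1-2p_0)>0.21$, this proves (6).

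By (6) and orthogonality,
$$\|\mathbb E[K\mid J]\|_2^2\le\tfrac{24}{25}\|\bar K\|_2^2\le\tfrac{24}{25}\|K\|_2^2.$$
So $Y=K-\mathbb E[K\mid J]$ satisfies $\|Y\|_2\ge\frac15\|K\|_2$. Moreover,
$$\mathbb EK^4\le3\|K\|_2^4+\sum_j\mathbb Eg_j^4\le507\|K\|_2^4,$$
so $\|Y\|_4\le2\|K\|_4\le C\|K\|_2$. Hölder's inequality $\|Y\|_2^3\le\|Y\|_1\|Y\|_4^2$ now gives $\|K\|_2\le C\|Y\|_1$.

For every function $\psi'$ we have $\|Y\|_1\le2\|K-\psi'(J)\|_1$. Take $\psi'(J)=\psi(J)-\lambda m^{1/4}J$ plus a suitable constant. Then
$$K-\psi'(J)=\sum_jf_j(x_j)-\psi(J)-\lambda(t-m^{1/4}J),$$
and $0\le t-m^{1/4}J<m^{1/4}$. The lemma follows, because $\|K\|_2^2=\sum_j\operatorname{Var}_\mu(f_j-\lambda\sigma)$. ∎

### 5.3 The main inequality

Use one intermediate control for each value $i$ taken by $J$ on $X^m$. Give it the threshold $m^{1/4}i$, and list these controls in decreasing order of threshold. Then $\ell=O(m^{3/4})$, so the construction uses at most $11m$ indices.

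Let $c(x)$ be the control belonging to $J(x)$. For $0\le\theta\le1$, let
$$\mu_\theta=\tfrac12\,\mathrm{Unif}(X)+\tfrac\theta2\,\delta_\top+\tfrac{1-\theta}2\,\delta_\bot,$$
where $\delta_\top$ and $\delta_\bot$ are point masses. With $x$ of law $\mu_\theta^m$, define
$$H(\theta)=\mathbb E\,h(x),\qquad S(\theta)=\mathbb E[F(x,0)+F(x,\infty)],\qquad\mathcal W(\theta)=\mathbb E\,W_{c(x)}(x).$$
These are polynomials in $\theta$ whose coefficients are rational linear forms in $F$.

**Proposition 8.** For $F$ of principal type and $0\le\theta\le1$, both $\mathcal W(\theta)$ and $S''(\theta)$ are nonnegative, and
$$H'(\theta)\le C_1\sqrt m\,\big(\mathcal W(\theta)+S''(\theta)\big)+C_1m.$$

*Proof.* We have $\mathcal W\ge0$ by (2). For $i\ne j$, let $x^{uv}$ be $x$ with $(x_i,x_j)$ replaced by $(u,v)$. Put
$$N_c(u,v)=F(x^{uv},c)-F(x^{u\bot},c)-F(x^{\bot v},c)+F(x^{\bot\bot},c).$$
By supermodularity, $N_c$ is increasing in each argument. So it takes values in $[0,N_c(\top,\top)]$.

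Let $\Gamma_{ij}(x)=N_0(\top,\top)+N_\infty(\top,\top)$. Changing $x_i$ changes $\partial_jh(x)$ by at most $\Gamma_{ij}(x)$ in norm. Differentiating the product measure twice gives
$$\Gamma:=\sum_{i\ne j}\mathbb E\,\Gamma_{ij}(x)=4S''(\theta)\ge0.$$

For any function $G$ on $X^m$ with values in a normed space,
$$\mathbb E\|G-\mathbb EG\|\le\sum_i\mathbb E\|G(x)-G(x^{(i)})\|,\tag{7}$$
where $x^{(i)}$ is $x$ with coordinate $i$ resampled independently. To see this, compare $x$ with an independent copy and change one coordinate at a time.

Put $f_j=\mathbb E\,\partial_jh(x)$. Applying (7) to each $\partial_jh$ gives
$$\sum_j\mathbb E\|\partial_jh(x)-f_j\|\le\Gamma.\tag{8}$$
Let $\rho(x)=h(x)-\sum_jf_j(x_j)$. Changing $x_j$ changes $\rho$ by at most $2\|\partial_jh(x)-f_j\|$. By (7) and (8), $\mathbb E|\rho-\mathbb E\rho|\le2\Gamma$.

Define $\psi(J(x))=h(\bot)+\beta_{c(x)}-\mathbb E\rho$. By (2),
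$$\mathbb E\Big|\sum_jf_j(x_j)-\psi(J)\Big|\le\mathcal W(\theta)+2\Gamma=:\eta.$$
Lemma 7 and Cauchy–Schwarz give $\lambda$ with
$$\sum_j\|f_j-\lambda\sigma\|\le C\sqrt m\,\eta+Cm^{3/4}|\lambda|.\tag{9}$$

Now average Lemma 6 over $x$ and sum over $j$. By (8) and (9),
$$\delta m|\lambda|\le\Gamma+C\sqrt m\,\eta+Cm^{3/4}|\lambda|+C_0m.$$
For large $m$, the term $Cm^{3/4}|\lambda|$ can be absorbed on the left. Thus $m|\lambda|\le C(\sqrt m\,\eta+m)$. Using (9) once more,
$$2H'(\theta)=\sum_jf_j(\top)\le m|\lambda|\,\|\sigma\|+\sum_j\|f_j-\lambda\sigma\|\le C(\sqrt m\,\eta+m).\qquad∎$$

### Proof of Theorem B

Let $L=\lceil C_1\sqrt m\rceil$, and let $\nu$ be the probability measure $4\min(\theta,1-\theta)\,d\theta$ on $[0,1]$. Define
$$\Lambda(F)=\int\big(H'-L(\mathcal W+S'')\big)\,d\nu.$$
This is a rational linear form in $F$ that vanishes on constants. By Proposition 8, $\Lambda\le C_1m$ on functions of principal type.

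Integration by parts gives
$$\int H'\,d\nu=4\int_{1/2}^1H\,d\theta-4\int_0^{1/2}H\,d\theta,\qquad\int S''\,d\nu=4\big(S(0)+S(1)-2S(\tfrac12)\big).$$
Each $W_c(x)$ has eight terms. So the sum $|\Lambda|$ of the absolute values of the coefficients of $\Lambda$ is at most $8+40L=O(\sqrt m)$.

For the model, Lemma 4 and the additivity of $F^*(\cdot,0)$ and $F^*(\cdot,\infty)$ give
$$H'=\tfrac12m\sigma(\top),\qquad S''=0,\qquad\mathcal W\le m^{1/4}+\log4.$$
Hence $\Lambda(F^*)\ge\frac12m\sigma(\top)-O(m^{3/4})\ge\frac14m\sigma(\top)$.

Choose a positive integer $N$ such that $N\Lambda$ has integer coefficients. Then $R=\exp(2N\Lambda(F))$ is a bounded ratio of $d$ principal minors by $d$ principal minors, where $d=N|\Lambda|/2$. By Lemma 4,
$$\log\sup R\ge2N\Lambda(F^*)=\frac{4d\,\Lambda(F^*)}{|\Lambda|}\ge c'd\sqrt m$$
for a constant $c'>0$. Given a large $n$, take $m=\lfloor n/11\rfloor$ and use (F2). ∎

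## 6. Proof of Theorem C

Let $\mathcal L$ be the set of vectors $y=(\log\Delta_I(M))_I$, where $M$ is a positive $n\times2n$ matrix. It is a smooth submanifold of dimension $n^2+1$. It is closed, since it is cut out by the Plücker relations. By (F1), the cone in Theorem C is linearly isomorphic to
$$\mathcal A=\{a:\langle a,y\rangle\le0\text{ for all }y\in\mathcal L\}.$$

Scaling columns shows that $\mathcal L$ is invariant under translation by the $2n$-dimensional space $U$ of vectors $y_I=\sum_{i\in I}\lambda_i$. So the image of $\mathcal L$ modulo $U$ is closed. Every linear form bounded above on $\mathcal L$ vanishes on $U$.

Summing over all instances of (F3), define
$$\mathcal N(y)=\sum\Big(|y_{Sac}+y_{Sbd}-y_{Sab}-y_{Scd}|+|y_{Sac}+y_{Sbd}-y_{Sad}-y_{Sbc}|\Big).$$
This vanishes on $U$. Conversely, suppose $\mathcal N(y)=0$. Then $y_{T\cup i}-y_{T\cup j}$ is unchanged when one element of $T$ is exchanged, so it is a number $d_{ij}$ independent of $T$. We have $d_{ij}+d_{jl}=d_{il}$, so $d_{ij}=\lambda_i-\lambda_j$ for some $\lambda$, and therefore $y\in U$. Thus $\mathcal N$ is a norm on the quotient by $U$.

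By (F3), on $\mathcal L$ all the expressions inside the absolute values are positive, and $\mathcal N\ge\log2$. So $\mathcal N$ agrees on $\mathcal L$ with a linear form $e$. In the quotient, let $\Pi$ be the closed convex hull of the points $y/e(y)$ with $y\in\mathcal L$. It is compact, it lies in the hyperplane $e=1$, and its polar cone is $\mathcal A$.

Suppose that $\mathcal A$ is polyhedral. Then $\Pi$ is a polytope. Let $b$ be the exponent vector of the ratio in Theorem A. Since $b$ is positive somewhere on $\mathcal L$, some vertex $v$ of $\Pi$ has $\langle b,v\rangle>0$.

Being a vertex, $v$ is a limit of points $y_s/e(y_s)$ with $y_s\in\mathcal L$. The numbers $\langle b,y_s\rangle$ are bounded above, so the norms $e(y_s)$ are bounded. By closedness, $v=y_0/e(y_0)$ for some $y_0\in\mathcal L$.

The smooth map $y\mapsto y/e(y)$ sends the boundaryless manifold $\mathcal L$ into a polytope, and sends $y_0$ to a vertex. Its differential at $y_0$ therefore vanishes. So the tangent space of $\mathcal L$ at $y_0$ lies in $U+\mathbb Ry_0$. This gives $n^2+1\le2n+1$, a contradiction.

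Finally, $\mathcal A$ contains a neighbourhood of $-e$ in the rational space $U^\perp$. Hence its rational points are dense in it. A finite list generating all valid inequalities with integer exponents would therefore generate $\mathcal A$. ∎

## 7. Proof of Theorem D

*Membership in coNP.* Let $\operatorname{trop}R(w)$ be the sum of the $p_{I,J}(w)$ over the numerator, minus the sum over the denominator. It is positively homogeneous, and by (1) it differs from $\log R$ by a bounded amount. So $R$ is unbounded exactly when $\operatorname{trop}R(w)>0$ for some $w$. This criterion appears in [SG].

Consider the arrangement of all hyperplanes in $\mathbb R^{n^2}$ through the origin whose normals have integer entries in $[-n,n]$. Its chambers are pointed cones, and $\operatorname{trop}R$ is linear on each. If $\operatorname{trop}R$ is positive somewhere, it is positive on an extreme ray of a chamber. By Cramer's rule, that ray contains a nonzero integer vector $w$ of polynomial bit length.

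Each $p_{I,J}(w)$ is the maximum weight of a family of vertex-disjoint paths in an acyclic network. It can be computed in polynomial time by minimum-cost flow. So $w$ certifies unboundedness.

*Hardness.* The following problem is NP-complete [GJ, problem LO4]. Given three-element subsets $C\subset[m]$, called clauses, decide whether some $\xi\in\{0,1\}^m$ satisfies $\sum_{j\in C}\xi_j=1$ for every clause.

Use the setting of Section 4 with $m$ blocks and $F$ of Plücker type. Let $x^j\in X^m$ have entry 24 at $j$ and 12 elsewhere. Let $y^C$ have entry 13 on $C$ and 12 elsewhere. Put
$$u_j=h_j(14)+h_j(23)-2h_j(13),$$
$$\Omega=D+\sum_j\big(u_j+W(x^j)\big)+\sum_CW(y^C),\qquad\log R=h_1(24)-5\Omega.$$
By (F1) and (F2), $R$ is a ratio of minors of a square matrix, and it can be written down in polynomial time. By Lemma 3, every summand of $\Omega$ is nonnegative, and $0\le a_j\le h_j(24)$.

Suppose the instance has no solution. Set $\xi_j=0$ if $a_j\le\log2$, and $\xi_j=1$ otherwise. In the second case Lemma 5 gives $b_j\le\log2$, so
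$$0\le h_j(24)-a_j=b_j+u_j\le\log2+u_j.$$
By (3), $|h_j(24)-\beta|\le W(x^j)+D$. In both cases, therefore,
$$|a_j-\xi_j\beta|\le\log2+\Omega.$$
Some clause $C$ has $\sum_{j\in C}\xi_j\ne1$. For this clause, (3) gives $|\sum_{j\in C}a_j-\beta|\le\Omega$. Hence $|\beta|\le3\log2+4\Omega$, and so $h_1(24)\le3\log2+5\Omega$. Thus $R\le8$.

Suppose instead that $\xi$ is a solution. For $T\ge1$, take the model with $\tau=\log T$, using the block $B(1,T,T)$ when $\xi_j=1$ and the block $B(T,1,T)$ when $\xi_j=0$. By (4),
$$h_j(24)=\log T,\qquad u_j\le\log2,\qquad t(x^j)=\tau,\qquad t(y^C)=\log\frac{1+T}2.$$
By Lemma 4, $\Omega$ stays bounded as $T\to\infty$, and $R$ is unbounded.

So $R$ is bounded exactly when the instance has no solution. ∎

## 8. What remains open

By [GGS] and Theorem A, the least $n$ for which Conjecture 1 fails lies between 5 and 56. We have not computed the threshold for $n$ in Theorem B.

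By (1) and the criterion in Section 7, every bounded ratio with $d$ numerator factors satisfies $\sup R\le4^{dn^2}$. So the largest possible size of $d^{-1}\log\sup R$ grows at least like $\sqrt n$ and at most like $n^2$. We do not know its true order.
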